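\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{upgreek}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ADH}[thm]{ADH}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\cO{\mathcal{O}}
\newcommand\smallo{\mathfrak{o}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\ba{\boldsymbol{a}}
\newcommand\bi{\boldsymbol{i}}
\newcommand\bk{\boldsymbol{k}}
\newcommand\upl{\uplambda}
\newcommand\upo{\upomega}
\newcommand\upg{\upgamma}
\newcommand\der{\partial}
\DeclareMathOperator\ddeg{ddeg}
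\DeclareMathOperator\ndeg{ndeg}

\title{The number of newtonian Liouville closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gehret proved that an $H$-field has exactly one Liouville closure if it is grounded or $\upl$-free, and exactly two otherwise. We extend this theorem from first-order linear equations to quasilinear equations of every order. The extension is optimal: up to new constants, the newtonian Liouville closure of a $\upl$-free $H$-field is its largest differentially algebraic $H$-field extension in which its $\upl$-sequence still diverges. Along the way we show that every $\upl$-free field has a newtonization, which was known under the stronger hypothesis of $\upo$-freeness. It follows that a newtonian Liouville closed $H$-field need not be $\upo$-free. We prove that the theory of newtonian Liouville closed $H$-fields has exactly four completions and is decidable.
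\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
Suppose we are looking for a bounded solution of an algebraic differential equation
\[
\tag{$\ast$} f_0y+f_1y'+\cdots+f_ry^{(r)}\ =\ g+R(y,y',\ldots,y^{(r)}),
\]
where $R$ collects the terms of degree at least two. Informally, ($\ast$) is \emph{quasilinear} if its left-hand side is at least as large as $g$ and strictly dominates $R$. For $r=1$ and $R=0$ the equation can be solved by two quadratures, but in general no such formula exists. We study what happens to an $H$-field when it is closed off under quasilinear equations. Precise definitions are given in the sections that follow.

\medskip\noindent
Aschenbrenner and van den Dries~\cite{MZ} introduced $H$-fields as a common algebraic setting for Hardy fields and fields of transseries. They showed that each $H$-field has one or two \emph{Liouville closures}, that is, minimal real closed $H$-field extensions closed under integration and exponential integration. Gehret~\cite{Gehret} determined which case occurs: the Liouville closure is unique exactly when the $H$-field is grounded or \emph{$\upl$-free}. The latter means that a certain pseudocauchy sequence $(\upl_\sigma)$ has no pseudolimit, and the heart of his proof is that adjoining integrals and exponential integrals does not produce one. Kaplan~\cite{Kaplan} developed an analogue for $H_T$-fields, and further preservation results for $\upl$-freeness are in~\cite[\S1.3]{norm}. As pointed out there, a single Riccati equation $2z'+z^2+\upo=0$ can already destroy $\upl$-freeness.

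\medskip\noindent
For equations of higher order the existing theory assumes the stronger property of \emph{$\upo$-freeness}, which passes to all differentially algebraic $H$-field extensions. A field in which all quasilinear equations can be solved is called \emph{newtonian}. Aschenbrenner, van den Dries, and van der Hoeven~\cite[\S14.5]{ADH} constructed newtonizations of $\upo$-free differential-valued fields with divisible value group, and Newton--Liouville closures of $\upo$-free $H$-fields. Pynn-Coates~\cite{PC} removed the divisibility assumption.

\medskip\noindent
For $r\in\N\cup\{\infty\}$, call an $H$-field \emph{$r$-closed} if it is Liouville closed and solves its quasilinear equations of order at most $r$. An \emph{$r$-closure} is a minimal $r$-closed extension. Our main result, Theorem~\ref{main}, says that for every $r$ and every $H$-field $K$, up to isomorphism over $K$:
\begin{enumerate}
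\item[(I)] if $K$ is grounded or $\upl$-free, then $K$ has exactly one $r$-closure;
\item[(II)] otherwise $K$ has exactly two $r$-closures.
\end{enumerate}
The case $r=0$ is Gehret's theorem, which we use. The new point is that \emph{every quasilinear equation over a $\upl$-free field can be solved without creating a pseudolimit of $(\upl_\sigma)$}. One cannot go further. By Theorem~\ref{optimal}, a differentially algebraic $H$-field extension of a $\upl$-free $H$-field $K$, with constant field algebraic over that of $K$, avoids such a pseudolimit if and only if it embeds over $K$ into the $\infty$-closure of $K$.

\medskip\noindent
We rely throughout on the book~\cite{ADH}. As in~\cite{Gehret}, statements taken from it carry the heading ``ADH''.

\medskip\noindent
In \S\ref{sec:ndeg} we collect what we need about Newton degree. In \S\ref{sec:upl} we review $\upl$-freeness and adjoin a pseudolimit $\upl$ of $(\upl_\sigma)$ together with a gap. This turns Newton degree into an ordinary dominant degree.

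\medskip\noindent
In \S\ref{sec:variation} we introduce our main tool, the \emph{variation argument}. A differential polynomial over $K$ does not depend on the choice of $\upl$. Differentiating with respect to $\upl$ therefore yields explicit vector fields that annihilate its dominant part. In \S\ref{sec:quasilinear} we use them to decide when adjoining a zero of a minimal differential polynomial preserves $\upl$-freeness (Theorem~\ref{key}).

\medskip\noindent
In \S\ref{sec:newtonization} we show that an $H$-asymptotic field with asymptotic integration has an immediate newtonian extension if and only if it is $\upl$-free, and that it then has a newtonization (Theorem~\ref{newtonization} and Corollary~\ref{iff}). In \S\ref{sec:closures} we prove Theorems~\ref{main} and~\ref{optimal}.

\medskip\noindent
In \S\ref{sec:models} we give an application to model theory. By~\cite{ADH}, the theory of the field $\mathbb{T}$ of transseries is that of $\upo$-free newtonian Liouville closed $H$-fields with small derivation. Our results show that $\upo$-freeness does not follow from the other axioms; we know of no earlier proof of this. We also prove quantifier elimination for the models in which it fails, after naming one element (Theorem~\ref{QE}).

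\subsection{Conventions}
We let $m,n$ range over $\N=\{0,1,2,\ldots\}$ and $r$ over $\N\cup\{\infty\}$. Our notation is that of~\cite{ADH,Gehret}. A valued differential field $K$ has residue characteristic zero, derivation $\der$, constant field $C$, valuation $v\colon K^\times\to\Gamma$, valuation ring $\cO$ with maximal ideal $\smallo$, and residue field $\bk$. Subscripts indicate the field when necessary. We write $f\preccurlyeq g$, $f\prec g$, $f\asymp g$, $f\sim g$ for $vf\geq vg$, $vf>vg$, $vf=vg$, $f-g\prec g$, and we put $f^\dagger:=f'/f$. The derivation is \textbf{small} if $\der\smallo\subseteq\smallo$. For $\alpha,\beta\in\Gamma$, $\alpha=o(\beta)$ means that $n|\alpha|<|\beta|$ for all $n$. We abbreviate ``differentially'' by ``d-''.

\medskip\noindent
An $H$-asymptotic field has an asymptotic couple $(\Gamma,\psi)$, where $\psi(vf)=v(f^\dagger)$ for $0\neq f\not\asymp1$. The map $\psi$ is a valuation on $\Gamma$ with $\psi(k\alpha)=\psi(\alpha)$ for integers $k\neq0$, and it is decreasing on $\Gamma^>$. With $\alpha':=\alpha+\psi(\alpha)$ and $\Psi:=\psi(\Gamma^{\neq})$ we have $\Psi<(\Gamma^>)'$. From $\beta<(\beta-\alpha)'$ we get the useful implication
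\begin{equation}\label{psi}
\alpha<\beta<(\Gamma^>)'\quad\Longrightarrow\quad\psi(\beta-\alpha)>\alpha.
\end{equation}
The field is \textbf{grounded} if $\Psi$ has a largest element, and a \textbf{gap} is a $\beta$ with $\Psi<\beta<(\Gamma^>)'$. It has \textbf{asymptotic integration} if $\Gamma=(\Gamma^{\neq})'$, and \textbf{rational asymptotic integration} if this holds for $\Q\Gamma$. The word \textbf{ungrounded} will include $\Gamma\neq\{0\}$. In an ungrounded field $\Gamma^{\neq}$ has no least archimedean class, and $v(f')>\Psi$ for $f\in\cO$~\cite[10.1.3]{ADH}. Unless we say otherwise, an \emph{extension} is an $H$-asymptotic valued differential field extension.

\medskip\noindent
For a pseudocauchy sequence (pc-sequence) $\ba=(a_\rho)$ we put $\fm_\rho:=a_{\rho+1}-a_\rho$. We always discard an initial segment so that $a_{\rho'}-a_\rho\asymp\fm_\rho\succ\fm_{\rho'}$ for $\rho'>\rho$. Then $y$ is a pseudolimit of $\ba$ iff $y-a_\rho\preccurlyeq\fm_\rho$ for all $\rho$, and in that case $y-a_\rho\asymp\fm_\rho$.

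\section{Newton degree}\label{sec:ndeg}

\noindent
\emph{In this section $K$ is an ungrounded $H$-asymptotic field.}
For $P\in K\{Y\}^{\neq}$ let $P_d$ be its homogeneous part of degree $d$, and let $vP$ be the least valuation of a coefficient of $P$. The \textbf{dominant degree} $\ddeg P$ is the largest $d$ with $vP_d=vP$. We put $P_{+a}:=P(a+Y)$ and $P_{\times g}:=P(gY)$. For $\phi\neq0$, $K^\phi$ is $K$ with the derivation $\phi^{-1}\der$, and $P^\phi\in K^\phi\{Y\}$ is $P$ rewritten in terms of that derivation.

\begin{ADH}\cite[4.4.2, 4.5.1, \S6.6, 6.1.3, 6.0.1]{ADH}\label{basic}
Let $F$ be a valued differential field with small derivation, $P,Q\in F\{Y\}^{\neq}$, and $g\in F^\times$.
\begin{enumerate}
\item We have $\der\cO_F\subseteq\cO_F$. The valuation and dominant degree of $P_{\times g}$ depend only on $P$ and $vg$. If $a\preccurlyeq1$, then $P_{+a}$ has the same valuation and dominant degree as $P$.
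\item If $P$ is homogeneous of degree $d$ and $g\not\asymp1$, then $v(P_{\times g})=vP+d\,vg+o(vg)$.
\item (Equalizer Theorem) If $P,Q$ are homogeneous of degrees $d>e\geq0$, then $vg\mapsto v(P_{\times g})-v(Q_{\times g})$ is strictly increasing. It maps $\Gamma_F$ onto $\Gamma_F$ if $\Gamma_F$ is divisible.
\end{enumerate}
\end{ADH}

\noindent
An element $\phi\in K^\times$ is \textbf{active} if $v\phi\leq\gamma$ for some $\gamma\in\Psi$. Then $\phi^{-1}\der$ is small on every extension of $K$. For active $\phi$ of sufficiently large valuation, $\ddeg P^\phi$ is constant~\cite[\S11.1]{ADH}; this constant is the \textbf{Newton degree} $\ndeg P$. We call $P$ \textbf{quasilinear} if $\ndeg P=1$. The field $K$ is \textbf{$r$-newtonian} if every quasilinear $P$ of order at most $r$ has a zero in $\cO$. Thus $0$-newtonian means henselian, and \textbf{newtonian} means $\infty$-newtonian.

\medskip\noindent
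Newton degree does not change in an extension $M$ with $\Psi$ cofinal in $\Psi_M$. For other extensions we have a substitute:

\begin{lemma}\label{compare}
Let $M$ be an ungrounded extension of $K$, $P\in K\{Y\}^{\neq}$, and $\fn\prec\fm$ in $K^\times$. Then $\ndeg P_{\times\fn}\leq\ndeg P_{\times\fm}$, where each side may be computed in either $K$ or $M$.
\end{lemma}
\begin{proof}
Put $\varepsilon:=v\fn-v\fm$. Take $\eta\in\Gamma^>$ with $\eta=o(\varepsilon)$, and $\phi_0\in K$ with $v\phi_0=\psi(\eta)$. Let $\phi\preccurlyeq\phi_0$ be active in $M$ and put $u:=\phi/\phi_0$. Then $0\leq vu<\eta$, since $v\phi<\eta'$. By induction on $n$,
\[
(\phi_0^{-1}\der)^n\in\sum_{k\leq n}\cO_M(\phi^{-1}\der)^k,\qquad (\phi^{-1}\der)^n\in u^{-2n}\sum_{k\leq n}\cO_M(\phi_0^{-1}\der)^k.
\]
Hence $v(G^\phi)=v(G^{\phi_0})+o(\varepsilon)$ for all $G\in K\{Y\}^{\neq}$. For any two such elements $\phi_1,\phi_2$ and any $d$ with $P_d\neq0$, ADH~\ref{basic}(2) now gives
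\[
v\big((P_d)^{\phi_1}_{\times\fn}\big)\ =\ v\big((P_d)^{\phi_2}_{\times\fm}\big)+d\varepsilon+o(\varepsilon).
\]
It follows that $\ddeg P^{\phi_1}_{\times\fn}\leq\ddeg P^{\phi_2}_{\times\fm}$.
\end{proof}

\noindent
For a \textbf{ball} $B=a+\fm\cO$ ($\fm\neq0$) put $\ndeg_BP:=\ndeg P_{+a,\times\fm}$. This depends only on $B$ and $P$, and it does not increase when $B$ shrinks. For a pc-sequence $\ba$ in $K$, let $\ndeg_{\ba}P$ be the eventual value of $\ndeg_{B_\rho}P$, where $B_\rho:=a_\rho+\fm_\rho\cO$. Applying Lemma~\ref{compare} to pairs of these balls, written with a common center, gives:

\begin{cor}\label{invariant}
The number $\ndeg_{\ba}P$ is the same in every ungrounded extension of $K$.
\end{cor}

\begin{lemma}\label{degzero}
Suppose $\ndeg_{\ba}P=0$. Then there is $c\in K^\times$ such that $P(a_\rho)\sim c$ for all large $\rho$, and $P(y)\sim c$ for every pseudolimit $y$ of $\ba$ in every extension of $K$.
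\end{lemma}
\begin{proof}
For some $\rho$, some active $\phi$, and some $c\in K^\times$ we have $P^\phi_{+a_\rho,\times\fm_\rho}\sim c$. Evaluate at elements $\preccurlyeq1$.
\end{proof}

\noindent
For $r=\infty$ the next lemma is~\cite[14.1.10]{ADH}.

\begin{lemma}\label{zeroincut}
Suppose $K$ is $r$-newtonian, $P$ has order at most $r$, and $\ndeg_{\ba}P=1$. Then some zero of $P$ in $K$ is a pseudolimit of $\ba$.
\end{lemma}
\begin{proof}
Let $n$ be the order of $P$. We may assume $\ndeg_{B_\rho}P=1$ for all $\rho$, so each $B_\rho$ contains a zero of $P$. Suppose no zero lies in all $B_\rho$. Then there are $\rho_0<\cdots<\rho_{n+2}$, zeros $z_i\in B_{\rho_i}\setminus B_{\rho_{i+1}}$ for $1\leq i\leq n+1$, and a zero $z\in B_{\rho_{n+2}}$. Put $G:=P_{+z,\times\fm_{\rho_0}}$ and $h_i:=(z_i-z)/\fm_{\rho_0}$. Then $G$ is quasilinear, $G(0)=G(h_i)=0$, and $1\succ h_1\succ\cdots\succ h_{n+1}\neq0$.

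Let $A:=G_1\neq0$, let $h$ be one of the $h_i$, and take $0\neq e\prec1$ with $ve=o(vh)$. We have $A(h)=-\sum_{d\geq2}G_d(h)$. So for all active $\phi$ of large valuation, ADH~\ref{basic}(2) gives
\[
v(A(h))\ \geq\ v(A^\phi)+2vh+o(vh),\qquad v(A^\phi_{\times he})\ =\ v(A^\phi)+vh+o(vh).
\]
Thus $A(h+heY)$ is quasilinear, and $A$ has a zero $\sim h$. We obtain $n+1$ nonzero zeros of $A$ with distinct valuations. They are linearly independent over $C$, which is impossible as $A$ has order at most $n$.
\end{proof}

\noindent
The \textbf{complexity} of $P$ is the triple consisting of its order $n$, its degree in $Y^{(n)}$, and its total degree; triples are ordered lexicographically. A \textbf{minimal d-polynomial} of a divergent pc-sequence $\ba$ is a $Q\in K\{Y\}^{\neq}$ of least complexity with $\ndeg_{\ba}Q\geq1$.

\begin{ADH}\cite[11.4.7, 11.4.8, 11.4.10, 11.4.12]{ADH}\label{immediate}
Suppose $K$ has rational asymptotic integration. Then $K$ has a spherically complete immediate extension. Let $\ba$ be a divergent pc-sequence in $K$.
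\begin{enumerate}
\item If $\ba$ has no minimal d-polynomial, then any pseudolimit $y$ of $\ba$ generates an immediate extension $K\langle y\rangle$. For any other pseudolimit $z$ in an extension $M$, there is an embedding $K\langle y\rangle\to M$ over $K$ with $y\mapsto z$.
\item If $Q$ is a minimal d-polynomial of $\ba$, then $K$ has an immediate extension $K\langle y\rangle$ with $a_\rho\leadsto y$ and $Q(y)=0$. For any $z$ in an extension $M$ with $a_\rho\leadsto z$ and $Q(z)=0$, there is an embedding $K\langle y\rangle\to M$ over $K$ with $y\mapsto z$.
\end{enumerate}
\end{ADH}

\section{$\upl$-freeness}\label{sec:upl}

\subsection{The sequences $(\upl_\sigma)$ and $(\upo_\sigma)$}
\emph{In this subsection $K$ is an ungrounded $H$-asymptotic field.}
Fix a logarithmic sequence $(\ell_\sigma)$ in $K$: a well-indexed sequence that is strictly decreasing and coinitial in $K^{\succ1}$ with respect to $\prec$, with $\ell_{\sigma+1}'\asymp\ell_\sigma^\dagger$. Put
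\[
\omega(z):=-2z'-z^2,\qquad\upl_\sigma:=-\ell_\sigma^{\dagger\dagger},\qquad\upo_\sigma:=\omega(\upl_\sigma).
\]
Then $(\upl_\sigma)$ and $(\upo_\sigma)$ are pc-sequences, and the values $v(\upl_{\sigma+1}-\upl_\sigma)$ have the same upper bounds as $\Psi$. We say that $K$ is \textbf{$\upl$-free} if $(\upl_\sigma)$ diverges in $K$, and \textbf{$\upo$-free} if $(\upo_\sigma)$ does.

\begin{ADH}\label{uplfacts}\
\begin{enumerate}
\item $K$ is $\upl$-free iff for each $z\in K$ there is $f\in K^{\succ1}$ with $z+f^{\dagger\dagger}\succcurlyeq f^\dagger$~\cite[11.6.1]{ADH}.
\item If $K$ is $\upl$-free, then so is its algebraic closure, and $K$ has rational asymptotic integration~\cite[11.6.8]{ADH}.
\item An element $\upo$ is a pseudolimit of $(\upo_\sigma)$ iff $\upo-\omega(-f^{\dagger\dagger})\prec(f^\dagger)^2$ for all $f\in K^{\succ1}$~\cite[\S11.7]{ADH}.
\item If $K$ is $\upo$-free, then $K$ is $\upl$-free and its ungrounded d-algebraic extensions are $\upo$-free. If $K$ is a directed union of grounded asymptotic subfields, then $K$ is $\upo$-free~\cite[\S11.7, 13.6.1]{ADH}.
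\item If $K$ is $\upl$-free and $\upo_\sigma\leadsto\upo\in K$, then $K$ has an immediate extension $K(\upl)$ with $\upl_\sigma\leadsto\upl$ and $\omega(\upl)=\upo$~\cite[11.7.13]{ADH}.
\item If $K$ has asymptotic integration, $\Gamma$ is divisible, and $\upl_\sigma\leadsto\upl\in K$, then $K$ has an extension $K(\upg)$ with $\upg^\dagger=-\upl$ in which $v\upg$ is a gap~\cite[11.5.14]{ADH}.
\end{enumerate}
\end{ADH}

\begin{definition}
An extension $M$ of $K$ is \textbf{$\upl$-preserving} if $(\upl_\sigma)$ has no pseudolimit in $M$.
\end{definition}

\begin{lemma}\label{preserving}
An extension $M$ is $\upl$-preserving iff $M$ is $\upl$-free and $\Psi$ is cofinal in $\Psi_M$.
\end{lemma}
\begin{proof}
If $x\in M^{\succ1}$ and $v(x^\dagger)>\Psi$, then $-x^{\dagger\dagger}-\upl_\sigma=(\ell_\sigma^\dagger/x^\dagger)^\dagger\prec\ell_\sigma^\dagger$ for all $\sigma$ by~\eqref{psi}. Hence $\upl_\sigma\leadsto-x^{\dagger\dagger}$. If there is no such $x$, then $(\ell_\sigma)$ is also a logarithmic sequence in $M$.
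\end{proof}

\begin{lemma}\label{transc}
Suppose $K$ is $\upl$-free. Then every nonzero $G\in K[Y]$ has $\ndeg_{(\upl_\sigma)}G=0$. If $K$ is $\upo$-free, then neither $(\upl_\sigma)$ nor $(\upo_\sigma)$ has a minimal d-polynomial.
\end{lemma}
\begin{proof}
Otherwise ADH~\ref{immediate}(2) gives a pseudolimit in an immediate extension that is algebraic, respectively d-algebraic. This contradicts ADH~\ref{uplfacts}(2), respectively (4).
\end{proof}

\subsection{Adjoining a gap}\label{sec:gap}
\emph{In this subsection $K$ is $\upl$-free, $L$ is a spherically complete immediate extension of $K$, and $\upl\in L$ is a pseudolimit of $(\upl_\sigma)$.}
Apply ADH~\ref{uplfacts}(6) to the algebraic closure of $L$ to get $\upg$ with $\upg^\dagger=-\upl$. Let $E$ be the algebraic closure of the resulting field, and put $\delta:=\upg^{-1}\der$. Gaps survive in the divisible hull, so $v\upg$ is a gap in $E$.

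\begin{lemma}\label{gap}\
\begin{enumerate}
\item $\Gamma_E=\Q\Gamma\oplus\Q v\upg$, and $\Gamma^>$ is coinitial in $\Gamma_E^>$.
\item $v\upg=\sup\Psi$ in $\Gamma_E$. Thus if $f\in E$ and $f\preccurlyeq\upl-\upl_\sigma$ for all $\sigma$, then $f\preccurlyeq\upg$.
\item $\delta\cO_E\subseteq\smallo_E$.
\end{enumerate}
\end{lemma}
\begin{proof}
By rational asymptotic integration, $\Q\Gamma$ is the union of the downward closure of $\Psi$ and of $((\Q\Gamma)^>)'$. The first set has no largest element, the second has no least element, and $v\upg$ lies between them. So $v\upg\notin\Q\Gamma$, and its distance to any element of $\Q\Gamma$ exceeds a positive element of $\Q\Gamma$. As $\Gamma^>$ is coinitial in $(\Q\Gamma)^>$, this gives (1). For $\eta\in\Gamma^>$ we have $v\upg-\eta<\psi(\eta)<v\upg$, which gives (2). The derivation $\delta$ is small because $v\upg<(\Gamma_E^>)'$. For $f\in\cO_L$ we have $v(f')>\Psi$, so $\delta f\prec1$ by (1) and (2). Thus $\delta$ induces the zero derivation on $\bk_L$, hence on its algebraic extension $\bk_E$.
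\end{proof}

\begin{lemma}\label{ndegddeg}
If $P\in L\{Y\}^{\neq}$, then $\ndeg P=\ddeg P^{\upg}$.
\end{lemma}
\begin{proof}
Put $X_0:=Y$ and $X_{k+1}:=X_k'+k\upl X_k$, and write $P=\sum_{\bi}p_{\bi}X_0^{i_0}X_1^{i_1}\cdots$ with $p_{\bi}\in L$. Let $\phi$ be active in $L$ or equal to $\upg$. Then $\varepsilon:=(\phi/\upg)^\dagger/\phi\prec1$ by~\eqref{psi}, and
\[
\phi^{-k-1}X_{k+1}\ =\ (\phi^{-1}\der+k\varepsilon)(\phi^{-k}X_k).
\]
So the $\phi^{-k}X_k$ arise from the $(\phi^{-1}\der)^kY$ by a unitriangular linear substitution over $\cO_E$. Therefore
\[
v(P_d^\phi)\ =\ \min\big\{vp_{\bi}+(i_1+2i_2+\cdots)v\phi\ :\ i_0+i_1+\cdots=d\big\}.
\]
Only finitely many affine functions of $v\phi$ occur here, and distinct ones take distinct values at $v\upg$ by Lemma~\ref{gap}(1). By Lemma~\ref{gap}(2), their order at $v\phi$ is eventually their order at $v\upg$.
\end{proof}

\noindent
For $y\in L$ and $g\in E^\times$ we abbreviate $P^{\upg}_{+y,\times g}$ by $P_{y,g}$. Lemma~\ref{ndegddeg} and ADH~\ref{basic} yield:

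\begin{cor}\label{cutgap}
Let $y\in L$ be a pseudolimit of a pc-sequence $\ba$ in $K$, and $P\in K\{Y\}^{\neq}$. Then $\ndeg_{\ba}P=\ddeg P_{y,\fm_\rho}$ for all large $\rho$. If $\ndeg_{\ba}P=0$ and $g\in E^\times$ satisfies $g\prec\fm_\rho$ for all $\rho$, then $P_{y,g}\sim P(y)$.
\end{cor}

\section{The variation argument}\label{sec:variation}

\noindent
\emph{In this section $K,L,\upl,\upg,E,\delta$ are as in \S\ref{sec:gap}.}

\subsection{Differentiating with respect to $\upl$}

\begin{lemma}\label{theta}
There is a $K$-linear derivation $\theta$ of $L$ such that $\theta\upl=1$ and $\upg\,\theta f\prec f$ for all $f\in L^\times$.
\end{lemma}
\begin{proof}
Let $F$ be a field with $K\subseteq F\subseteq L$, not necessarily closed under $\der$. Call a $K$-linear derivation $\theta\colon F\to L$ \emph{good} if $\upg\,\theta f\prec f$ for all $f\in F^\times$. For any derivation, the $f\neq0$ satisfying this inequality form a multiplicative group. Put $J:=\{f\in L:\upg f\prec1\}$, an $\cO_L$-module.

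Suppose $\theta$ is good on $F$. Let $t\in L$ be a pseudolimit of a pc-sequence $(t_\rho)$ in $F$ that has no pseudolimit algebraic over $F$, and let
\begin{equation}\label{cosets}
\tau\ \in\ \bigcap_\rho\big(\theta t_\rho+(t-t_\rho)J\big).
\end{equation}
We claim that the extension of $\theta$ to $F(t)$ with $\theta t=\tau$ is good. Let $p\in F[T]^{\neq}$. For large $\rho$ we have $t-t_\rho\prec t_\rho-b$ for each root $b$ of $p$. So in the Taylor expansion $p(t)=\sum_ic_i(t-t_\rho)^i$, with $c_i\in F$, all terms are $\preccurlyeq p(t)$. By~\eqref{cosets} each nonzero term satisfies the required inequality. Hence so does $p(t)$, and the claim follows.

By ADH~\ref{uplfacts}(2) the claim applies with $F=K$, $t=\upl$, and $\tau=1$. Zorn's lemma then gives a maximal good $\theta\colon F\to L$ with $\upl\in F$ and $\theta\upl=1$. We show that $F=L$.

First, $F$ is henselian. Extend $\theta$ to the henselization $F^{\mathrm h}\subseteq L$. By the description of henselization through standard \'etale algebras~\cite[Chapters V and VIII]{Raynaud}, each element of $\cO_{F^{\mathrm h}}$ has the form $p_1(t)/p_2(t)$, where $t\preccurlyeq1$ is a root of some $p$ with $(dp/dT)(t)\asymp p_2(t)\asymp1$, and $p,p_1,p_2\in\cO_F[T]$. Applying $\theta$ to $p(t)=0$ gives $\theta t\in J$. Thus $\theta\cO_{F^{\mathrm h}}\subseteq J$. Every element of $F^{\mathrm h}$ is an element of $F$ times a unit, so $\theta$ is good on $F^{\mathrm h}$, and $F=F^{\mathrm h}$.

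Now suppose $t\in L\setminus F$. Then $t$ is a pseudolimit of a divergent pc-sequence $(t_\rho)$ in $F$. This sequence is of transcendental type, since $F$ is henselian of residue characteristic zero. For $\rho'>\rho$ we have $\upg\,\theta(t_{\rho'}-t_\rho)\prec t_{\rho'}-t_\rho\asymp t-t_\rho$, so the cosets in~\eqref{cosets} are nested. Between any two distinct ones lies a ball, so they have a common point by spherical completeness. The claim now contradicts maximality.
\end{proof}

\noindent
Fix such a $\theta$, and define $K$-linear derivations $\theta_n$ of $L$ by
\begin{equation}\label{thetan}
\theta_0:=\theta,\qquad\theta_{n+1}:=\theta_n\der-\der\theta_n-(n-1)\upl\theta_n.
\end{equation}
Extend $\theta_n$ to $E$ by $\theta_n\upg=0$, and then to $E\{Y\}$ by $\theta_nY^{(i)}=0$ for all $i$. The recursion~\eqref{thetan} remains valid on $L\{Y\}$, because both sides are derivations that agree on $L$ and kill all $Y^{(i)}$. Put $\xi_n:=\upg^{1-n}\theta_n$.

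\begin{lemma}\label{xi}
We have $\xi_nf\prec f$ for $f\in L^\times$, and $\xi_n\cO_E\subseteq\smallo_E$. Moreover $\xi_0\upl=\upg$, and $\xi_n\upl\prec\upg$ for $n\geq1$.
\end{lemma}
\begin{proof}
Each $f\in L^\times$ has the form $a(1+\varepsilon)$ with $a\in K$ and $\varepsilon\in\smallo_L$. So the first assertion is equivalent to $\xi_n\smallo_L\subseteq\smallo_E$. It holds for $n=0$. If it holds for $n$, then for $\varepsilon\in\smallo_L$ we have $\varepsilon'\prec\upg$, and thus
\[
\xi_{n+1}\varepsilon\ =\ \upg^{-1}\xi_n(\varepsilon')-\delta(\xi_n\varepsilon)\ \prec\ 1.
\]
The nonzero terms of a polynomial in $\upg$ over $L$ have distinct valuations, so $\xi_nf\prec f$ even for $f\in L(\upg)^\times$. Thus on $L(\upg)$ the derivation $\xi_n$ is small and induces zero on the residue field. Both properties pass to the algebraic extension $E$, the first by~\cite[6.2.1]{ADH}.

Finally, $\xi_n\upl=\xi_n(\upl-\upl_\sigma)\prec\upl-\upl_\sigma$ for all $\sigma$, so $\xi_n\upl\preccurlyeq\upg$. As $\xi_n\upl\in\upg^{1-n}L$, Lemma~\ref{gap}(1) excludes $\xi_n\upl\asymp\upg$ for $n\geq1$.
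\end{proof}

\subsection{The action on dominant parts}\label{sec:coordinates}
A \textbf{monomial} is a $g\in E^\times$ with $g^n\in K^\times\upg^{\Z}$ for some $n\geq1$. Every element of $\Gamma_E$ is the valuation of a monomial, and all $\xi_n$ kill all monomials. A monomial $g$ has an \textbf{exponent} $q\in\Q$, with
\[
vg\in\Q\Gamma+q\,v\upg\qquad\text{and}\qquad g^\dagger=s-q\upl\ \text{ for some }s\in K.
\]
Given $y\in L$ and such a $g$, we introduce the coordinates
\[
U_k\ :=\ \delta^k\big((Y-y)/g\big),\qquad X_k\ :=\ g\upg^kU_k.
\]
Then $X_k\in L\{Y\}$, since
\begin{equation}\label{X}
X_0=Y-y,\qquad X_{k+1}=\big(\der-s+(q+k)\upl\big)X_k.
\end{equation}
We have $L\{Y\}=L[X_0,X_1,\ldots]$ and $E\{Y\}=E[U]:=E[U_0,U_1,\ldots]$. The coefficients of $P\in E\{Y\}$ as a polynomial in the $U_k$ are exactly those of $P_{y,g}$. For $P\in\cO_E[U]$ we let $\overline P\in\bk_E[u_0,u_1,\ldots]$ be its reduction, where $u_k:=\overline{U_k}$.

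\begin{prop}\label{variation}
Suppose $\xi_ny\preccurlyeq g$ for all $n$, and let $b_n\in\bk_E$ be the residue of $-\xi_n(y)/g$. Then $b_n=0$ unless $n=1-q$. Each $\xi_n$ maps $\cO_E[U]$ into itself and induces a $\bk_E$-linear derivation $D_n$ of $\bk_E[u_0,u_1,\ldots]$, given by
\[
D_0u_k\ =\ b_k+\kappa_ku_{k-1},\qquad D_nu_k\ =\ b_{n+k}\quad(n\geq1),\qquad\text{where }\ \kappa_k:=\tfrac12k(2q+k-1).
\]
(The term $\kappa_0u_{-1}$ is zero.) If $P\in K\{Y\}$ and $h$ is a monomial with $P/h\in\cO_E[U]$, then all $D_n$ kill $\overline{P/h}$.
\end{prop}
\begin{proof}
The first assertion follows from $\xi_ny\in\upg^{1-n}L$ and Lemma~\ref{gap}(1). By~\eqref{thetan} and~\eqref{X},
\[
\theta_nX_{k+1}\ =\ \big(\der-s+(q+k+n-1)\upl\big)\theta_nX_k+\theta_{n+1}X_k+(q+k)(\theta_n\upl)X_k.
\]
Division by $g\upg^{k+n}$ turns this into
\[
\xi_nU_{k+1}\ =\ \delta(\xi_nU_k)+\xi_{n+1}U_k+(q+k)\frac{\xi_n\upl}{\upg}\,U_k.
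\]
Also $\xi_nU_0=-\xi_n(y)/g$. By Lemma~\ref{gap}(3), $\delta$ preserves $\cO_E[U]$ and induces the $\bk_E$-linear derivation $u_k\mapsto u_{k+1}$. By Lemma~\ref{xi}, the residue of $\xi_n(\upl)/\upg$ is $1$ for $n=0$ and $0$ otherwise. Since $\kappa_{k+1}=\kappa_k+q+k$, induction on $k$ shows for all $n$ at once that $\xi_nU_k$ lies in $\cO_E[U]$ and has the stated reduction. Together with $\xi_n\cO_E\subseteq\smallo_E$ this gives the derivations $D_n$. The last assertion holds because $\xi_n(P/h)=0$.
\end{proof}

\noindent
When $q=0$ and all $b_n$ vanish, $-D_0$ is the derivation $\nabla_1$ of~\cite[\S12.7]{ADH}, which arises there from compositional conjugation. The constants $b_n$ record how the center $y$ moves with $\upl$.

\begin{example}\label{riccati}
Suppose $\omega(\upl)=\upo\in K$, and take $y=\upl$ and $g=\upg$. Then $q=1$, $D_0u_0=-1$, and $D_0u_1=u_0$. The Riccati polynomial $P=2Y'+Y^2+\upo$ equals $\upg^2(2U_1+U_0^2)$, and indeed $D_0(2u_1+u_0^2)=0$. No polynomial of degree one is killed by $D_0$. The next section shows that a similar obstruction appears whenever a zero of a minimal d-polynomial generates a pseudolimit of $(\upl_\sigma)$.
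\end{example}

\section{Quasilinear extensions}\label{sec:quasilinear}

\noindent
\emph{In this section $K$ is $\upl$-free, $\ba$ is a divergent pc-sequence in $K$ with minimal d-polynomial $Q$, and $K\langle y\rangle$ is the immediate extension from ADH~\ref{immediate}(2).} Our goal is the following criterion.

\begin{thm}\label{key}
The following are equivalent:
\begin{enumerate}
\item $\ndeg_{\ba}Q=1$;
\item $\ndeg_{\ba}P=1$ for some $P\in K\{Y\}^{\neq}$;
\item $K\langle y\rangle$ is $\upl$-free;
\item $\ba$ has a pseudolimit in some $\upl$-preserving extension of $K$.
\end{enumerate}
\end{thm}

\noindent
If $K$ is $\upo$-free, then (3) always holds, and we recover~\cite[14.5.1]{ADH} and its extension in~\cite{PC}. The implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(4) are trivial. We prove (4)$\Rightarrow$(3), (2)$\Rightarrow$(3), and (3)$\Rightarrow$(1) in the three lemmas below.

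\medskip\noindent
Let $Y^{(e)}$ be the highest derivative in $Q$. Let $V$ be the $K$-vector space of polynomials in $K[Y,\ldots,Y^{(e)}]$ whose degree in $Y^{(e)}$ is less than that of $Q$. Let $W$ be the $K$-linear span of the $\partial Q/\partial Y^{(i)}$. Each nonzero $R\in V\cup W$ has lower complexity than $Q$. So $\ndeg_{\ba}R=0$, and $R(y)\neq0$ by Lemma~\ref{degzero}. In particular $(\partial Q/\partial Y^{(e)})(y)\neq0$. Hence $K\langle y\rangle=K(y,\ldots,y^{(e)})$, and each element of this field has the form $R(y)/S(y)$ with $R,S\in V$ and $S(y)\sim1$.

\begin{lemma}
If $K\langle y\rangle$ is not $\upl$-free, then no extension of $K$ containing a pseudolimit of $\ba$ is $\upl$-preserving.
\end{lemma}
\begin{proof}
Take $R,S$ as above such that $\upl=R(y)/S(y)$ is a pseudolimit of $(\upl_\sigma)$. Let $z$ be a pseudolimit of $\ba$ in an extension. Lemma~\ref{degzero}, applied to $S$ and to $R-\upl_\sigma S\in V$, gives
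\[
v\big(R(z)/S(z)-\upl_\sigma\big)\ =\ v(\upl-\upl_\sigma)\qquad\text{for all }\sigma.
\]
Thus $\upl_\sigma\leadsto R(z)/S(z)$.
\end{proof}

\noindent
The first step of the next proof compares the rates of pseudoconvergence to $y$ and to $\upl$. This idea comes from Gehret's yardstick argument~\cite[\S6]{Gehret}, where $\upl$ is a rational function of $y$ alone.

\begin{lemma}\label{obstruction}
If $K\langle y\rangle$ is not $\upl$-free, then $\ndeg_{\ba}P\neq1$ for all $P\in K\{Y\}^{\neq}$.
\end{lemma}
\begin{proof}
Take a pseudolimit $\upl=R(y)/S(y)$ of $(\upl_\sigma)$ with $R,S\in V$ and $S(y)\sim1$. Take a spherically complete immediate extension $L$ of $K\langle y\rangle$, and use the notation of \S\ref{sec:gap} and \S\ref{sec:variation}. Put $G:=R-\upl S$. Then $G(y)=0$, and $G\neq0$ because $\upl\notin K$.

\medskip\noindent
\emph{Step 1: the values $v\fm_\rho$ have a supremum in $\Gamma_E$.}
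By ADH~\ref{basic}(3), the map $vh\mapsto v(G_{y,h})$ is the minimum of finitely many increasing bijections of $\Gamma_E$, one for each nonzero homogeneous part of $G_{+y}$. So it is itself an increasing bijection, and there is a monomial $g$ with $G_{y,g}\asymp\upg$. We claim that $vg=\sup_\rho v\fm_\rho$.

Suppose $h\in E^\times$ and $h\prec\fm_\rho$ for all $\rho$. Write $G=(R-\upl_\sigma S)+(\upl_\sigma-\upl)S$. Corollary~\ref{cutgap} gives $G_{y,h}\preccurlyeq\upl-\upl_\sigma$ for all $\sigma$. Hence $G_{y,h}\preccurlyeq\upg$, and so $h\preccurlyeq g$.

Next suppose $\fm_\rho\preccurlyeq g$ for some $\rho$. Then for all large $\rho$ we have $a_\rho-y\preccurlyeq g$, so $G(a_\rho)\preccurlyeq\upg$, and also $S(a_\rho)\sim1$. Thus $R(a_\rho)/S(a_\rho)-\upl\preccurlyeq\upg$. Then $R(a_\rho)/S(a_\rho)\in K$ is a pseudolimit of $(\upl_\sigma)$, a contradiction. This proves the claim.

So $vg-v\fm_\rho$ is positive and tends to zero in the divisible group $\Gamma_E$. By ADH~\ref{basic}(2), $\ddeg P_{y,\fm_\rho}=\ddeg P_{y,g}$ for large $\rho$. Corollary~\ref{cutgap} now gives
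\begin{equation}\label{radius}
\ndeg_{\ba}P\ =\ \ddeg P_{y,g}\qquad\text{for all }P\in K\{Y\}^{\neq}.
\end{equation}

\noindent
\emph{Step 2: the exponent $q$ of $g$ is $0$ or $1$.}
We have $\xi_ny=\xi_n(y-a_\rho)\prec\fm_\rho$ for all $\rho$. So $\xi_ny\preccurlyeq g$, and Proposition~\ref{variation} applies. Put $w:=\overline{G/\upg}$. Since $\xi_nG=-(\xi_n\upl)S$ and $\overline S=1$, Lemma~\ref{xi} gives
\[
D_0w=-1,\qquad D_nw=0\quad(n\geq1).
\]
Evaluate the first equation at $u_0=u_1=\cdots=0$. This shows that $m:=1-q$ belongs to $\N$, that $b:=b_m\neq0$, and that $\partial w/\partial u_m\neq0$. Therefore
\[
D_0\ =\ b\frac{\partial}{\partial u_m}+\sum_{k\geq1}\kappa_ku_{k-1}\frac{\partial}{\partial u_k},\qquad\kappa_k=\tfrac12k(k+1-2m).
\]
If $m\geq1$, then $D_1=b\,\partial/\partial u_{m-1}$, and so
\[
0\ =\ (D_1D_0-D_0D_1)w\ =\ b\,\kappa_m\frac{\partial w}{\partial u_m}.
\]
As $\kappa_m=\frac12m(1-m)$, this forces $m=1$. Thus $m\in\{0,1\}$, and $\kappa_k\neq0$ for $k>m$.

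\medskip\noindent
\emph{Step 3: conclusion.}
Suppose $\ndeg_{\ba}P=1$, and take a monomial $h\asymp P_{y,g}$. By~\eqref{radius}, $p:=\overline{P/h}$ has the form $c+\sum_kc_ku_k$ with some $c_k\neq0$. But
\[
0\ =\ D_0p\ =\ bc_m+\sum_{k\geq1}\kappa_kc_ku_{k-1}
\]
gives $c_k=0$ for all $k\geq m$. If $m=1$, then also $0=D_1p=bc_0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{degone}
If $K\langle y\rangle$ is $\upl$-free, then $\ndeg_{\ba}Q=1$.
\end{lemma}
\begin{proof}
We choose $L\supseteq K\langle y\rangle$ and $\upl$ as in \S\ref{sec:gap}, together with a ring $\mathcal R\subseteq K\{Z\}$. If $K$ is $\upo$-free, then any choice of $L$ and $\upl$ will do, and $\mathcal R:=K\{Z\}$. Otherwise, ADH~\ref{uplfacts}(5) applied to $K\langle y\rangle$ lets us arrange $\omega(\upl)\in K$, and $\mathcal R:=K[Z]$. In both cases each element of the differential ring $K\{\upl\}$ is the value at $\upl$ of an element of $\mathcal R$. By Lemma~\ref{transc} and ADH~\ref{uplfacts}(4), each nonzero $G$ in the $K\langle y\rangle$-linear span of $\mathcal R$ satisfies $\ndeg_{(\upl_\sigma)}G=0$.

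Suppose $d:=\ndeg_{\ba}Q\geq2$. The polynomial $Q_{+y}$ has zero constant term and nonzero parts of degrees $1$ and $d$. By ADH~\ref{basic}(3) there is a monomial $g$ with $(Q_{y,g})_1\asymp(Q_{y,g})_d$. Then $\ddeg Q_{y,g}\geq2$. For large $\rho$ we have $(Q_{y,\fm_\rho})_d\succcurlyeq(Q_{y,\fm_\rho})_1$ by Corollary~\ref{cutgap}, so $g\preccurlyeq\fm_\rho$. Hence $g\prec\fm_\rho$ for all $\rho$.

Use the coordinates of \S\ref{sec:coordinates} for $y$ and $g$. As $\bk_E$ has characteristic zero, there is $j$ such that $R:=\partial Q/\partial X_j$ is nonzero and $\ddeg R_{y,g}\geq1$. By~\eqref{X}, each $Y^{(i)}-y^{(i)}$ is a linear combination of the $X_k$ over $K\{\upl\}$. The chain rule thus gives
\[
R\ =\ \sum_iG_i(\upl)\,R_i(Y),\qquad G_i\in\mathcal R,\quad R_i:=\partial Q/\partial Y^{(i)}\in W.
\]
Since $R\neq0$ and evaluation at $y$ is injective on $W$, the polynomial $G(Z):=\sum_iG_i(Z)R_i(y)$ is nonzero. So there are $\sigma$ and an active $\phi\in K$ with $\ddeg G^\phi_{+\upl_\sigma,\times\fn}=0$, where $\fn:=\upl_{\sigma+1}-\upl_\sigma$. Because $\upl_\sigma,\fn,\phi\in K$, we can expand in differential monomials $Z^{\bi}$ as follows:
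\[
\sum_i(G_i)^\phi_{+\upl_\sigma,\times\fn}(Z)\,R_i(Y)\ =\ \sum_{\bi}S_{\bi}(Y)Z^{\bi},\qquad S_{\bi}\in W.
\]
By the choice of $\sigma$ and $\phi$ we have $S_{\bi}(y)\prec S_{\boldsymbol0}(y)$ for $\bi\neq\boldsymbol0$. Substitute $(\upl-\upl_\sigma)/\fn\preccurlyeq1$ for $Z$, using the small derivation $\phi^{-1}\der$. This gives
\[
R\ =\ S_{\boldsymbol0}+\sum_{\bi\neq\boldsymbol0}z_{\bi}S_{\bi}\qquad\text{with all }z_{\bi}\in\cO_L.
\]
By Corollary~\ref{cutgap}, $(S_{\bi})_{y,g}\sim S_{\bi}(y)$ whenever $S_{\bi}\neq0$. Hence $R_{y,g}\sim S_{\boldsymbol0}(y)$, contradicting $\ddeg R_{y,g}\geq1$.
\end{proof}

\noindent
This completes the proof of Theorem~\ref{key}.

\section{The newtonization}\label{sec:newtonization}

\noindent
\emph{In this section $K$ is $\upl$-free.} An \textbf{$r$-newtonization} of $K$ is an $r$-newtonian extension that embeds over $K$ into every $r$-newtonian extension of $K$.

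\begin{thm}\label{newtonization}
$K$ has an $r$-newtonization, unique up to isomorphism over $K$. It is $\upl$-free, immediate, and d-algebraic over $K$. It is the union of a continuous well-ordered chain that starts with $K$ and in which each step adjoins a zero of a nonzero differential polynomial of order at most $r$.
\end{thm}

\noindent
The proof needs three lemmas. In the first two we fix $L$ and $\upl$ as in \S\ref{sec:gap}.

\begin{lemma}\label{linear}
Let $A\in K\{Y\}^{\neq}$ be homogeneous of degree one, and $f\in K^\times$. Then $A^{\upg}_{\times g}\sim fY$ for some $g\in K^\times$.
\end{lemma}
\begin{proof}
We may assume $f=1$. Take a monomial $g$, with exponent $q$, such that $A^{\upg}_{\times g}\asymp1$. Apply Proposition~\ref{variation} with $y=0$, so all $b_n$ vanish. We have $A=\sum_kc_kU_k$ with $c_k\in\cO_E\cap g\upg^kL$, and $c_k\asymp1$ forces $q+k=0$. Thus $\overline A=\overline{c_k}u_k\neq0$ with $k=-q$. From $D_0\overline A=0$ we get $0=\kappa_k=-\frac12k(k+1)$, so $k=0$. Hence $A^{\upg}_{\times g}\sim c_0Y$ with $c_0\asymp1$ and $g/c_0\in L$. Now replace $g$ by an element of $K$ that is $\sim g/c_0$.
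\end{proof}

\begin{lemma}\label{findcut}
If $P\in K\{Y\}$ is quasilinear and has no zero in $\cO$, then $\ndeg_{\ba}P=1$ for some divergent pc-sequence $\ba$ in $K$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the set of balls $B\subseteq\cO$ with $\ndeg_BP=1$. Let $a\in\cO$. By Lemma~\ref{ndegddeg}, $\ddeg P_{a,1}=1$. Lemma~\ref{linear} gives $g_a\in K^\times$ with $(P_{a,g_a})_1\sim-P(a)Y$. By ADH~\ref{basic}(3) we get $g_a\preccurlyeq1$ and
\[
P_{a,g_a}\ \sim\ P(a)(1-Y).
\]
So $B(a):=a+g_a\cO$ is the smallest member of $\mathcal B$ containing $a$. For $b:=a+g_a$ we have $P_{b,g_a}\sim-P(a)Y$. Hence $P(b)\prec P(a)$ and $g_b\prec g_a$. Thus $B(b)\subseteq B(a)$ and $a\notin B(b)$.

Take a maximal chain in $\mathcal B$. If $a$ belonged to all its members, then $B(b)$ could be added to the chain, so its intersection is empty. Choose a coinitial, strictly decreasing, well-indexed sequence $(B_\rho)$ in the chain, and pick $a_\rho\in B_\rho\setminus B_{\rho+1}$. Then $\ba=(a_\rho)$ is a pc-sequence with $B_{\rho+1}\subseteq a_\rho+\fm_\rho\cO\subseteq B_\rho$. It diverges, and $\ndeg_{\ba}P=1$.
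\end{proof}

\begin{lemma}\label{nocut}
Suppose $K$ is $r$-newtonian, and $\ba$ is a divergent pc-sequence in $K$ with a pseudolimit $z$ in a $\upl$-preserving extension. Then $\ndeg_{\ba}P=0$ and $P(z)\neq0$ for all $P\in K\{Y\}^{\neq}$ of order at most $r$.
\end{lemma}
\begin{proof}
By Lemma~\ref{degzero} it suffices to prove the first assertion. If it fails, then $\ba$ has a minimal d-polynomial $Q$ of order at most $r$. By Theorem~\ref{key}, $\ndeg_{\ba}Q=1$. Then Lemma~\ref{zeroincut} gives a pseudolimit of $\ba$ in $K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{newtonization}]
Suppose $K$ is not $r$-newtonian. Lemma~\ref{findcut} gives a divergent $\ba$ and a $P$ of order at most $r$ with $\ndeg_{\ba}P=1$. A minimal d-polynomial $Q$ of $\ba$ has order at most $r$. By Theorem~\ref{key}, $\ndeg_{\ba}Q=1$, and the proper immediate extension $K\langle y\rangle$ from ADH~\ref{immediate}(2) is $\upl$-free. By Corollary~\ref{invariant} and Lemma~\ref{zeroincut}, every $r$-newtonian extension of $K$ contains a zero of $Q$ that is a pseudolimit of $\ba$. So $K\langle y\rangle$ embeds into it over $K$.

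Iterate this step, taking unions at limit stages; the unions contain no pseudolimit of $(\upl_\sigma)$. The cardinalities of immediate extensions of $K$ are bounded, so the process ends with an $r$-newtonization $N$ of the required form.

Let $F$ be an $r$-newtonian differential subfield of $N$ containing $K$. Each element of $N\setminus F$ is a pseudolimit of a divergent pc-sequence in $F$. By Lemma~\ref{nocut} and induction along the chain, all adjoined elements lie in $F$, so $F=N$. Any other $r$-newtonization embeds into $N$ over $K$, and is therefore isomorphic to $N$.
\end{proof}

\noindent
The hypothesis of $\upl$-freeness cannot be weakened. The ``only if'' part below is known; see~\cite[\S14.2]{ADH}.

\begin{cor}\label{iff}
Let $r\geq1$. An $H$-asymptotic field with asymptotic integration has an immediate $r$-newtonian extension if and only if it is $\upl$-free.
\end{cor}
\begin{proof}
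It remains to see that a $1$-newtonian $N$ with asymptotic integration is $\upl$-free. Let $z\in N$ and $A:=Y'-zY$. Take $a\succ1$ and $\fn$ with $a'\fn\succ a$. Since $A(a\fn)-aA(\fn)=a'\fn$, there is $\fm\in\{\fn,a\fn\}$ with $A(\fm)\succ1$. Then $A_{\times\fm}-1$ is quasilinear, so $A(1/\phi)=1$ for some $\phi\in N^\times$. This says $z=-\phi-\phi^\dagger$. Write $\phi=uh'$ with $u\asymp1$ and $h\not\asymp1$. Then $\phi\not\asymp h^\dagger$ and $u^\dagger\prec h^\dagger$, so $z+h^{\dagger\dagger}=-\phi-h^\dagger-u^\dagger\succcurlyeq h^\dagger$. Thus ADH~\ref{uplfacts}(1) applies with $f=h$ or $f=1/h$.
\end{proof}

\section{The number of closures}\label{sec:closures}

\noindent
\emph{In this section $K$ is an $H$-field, and extensions and embeddings are those of $H$-fields.} Recall that an \textbf{$H$-field} is an ordered differential field such that, with $\cO$ the convex hull of $C$, we have $\cO=C+\smallo$, and $f'>0$ for all $f>\cO$. It is \textbf{Liouville closed} if it is real closed and each of its elements is both a derivative and a logarithmic derivative. A \textbf{Liouville extension} of $K$ has constant field algebraic over $C$, and each of its elements is reached by finitely many adjunctions of algebraic elements, integrals, and exponential integrals. A \textbf{Liouville closure} is a Liouville closed Liouville extension.

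\begin{definition}
An $H$-field is \textbf{$r$-closed} if it is Liouville closed and $r$-newtonian. An \textbf{$r$-closure} of $K$ is an $r$-closed extension of $K$ that has no proper $r$-closed $H$-subfield containing $K$.
\end{definition}

\begin{thm}\label{main}
Let $r\in\N\cup\{\infty\}$. Up to isomorphism over $K$:
\begin{enumerate}
\item $K$ has exactly one $r$-closure if $K$ is grounded or $\upl$-free;
\item $K$ has exactly two $r$-closures if $K$ has a gap, or has asymptotic integration and is not $\upl$-free.
\end{enumerate}
Every $r$-closed extension of $K$ contains an $r$-closure of $K$. Each $r$-closure is d-algebraic over $K$, and its constant field is a real closure of $C$. If $K$ is $\upl$-free, then its $r$-closure is a $\upl$-preserving extension.
\end{thm}

\begin{thm}\label{optimal}
Suppose $K$ is $\upl$-free. Let $M$ be a d-algebraic extension of $K$ with $C_M$ algebraic over $C$. Then $M$ is $\upl$-preserving if and only if $M$ embeds over $K$ into the $\infty$-closure of $K$.
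\end{thm}

\noindent
The two cases of Theorem~\ref{main} cover all $H$-fields~\cite[9.2.16]{ADH}. We prove both theorems at the end of the section, starting from the following known results.

\begin{ADH}\cite[10.5.8, \S10.6, \S11.6]{ADH}\label{Hfacts}
An immediate asymptotic extension of $K$ has a unique ordering making it an $H$-field extension, and its constant field is $C$. Every Liouville closed extension of $K$ contains a Liouville closure of $K$. Liouville closed $H$-fields are $\upl$-free.
\end{ADH}

\begin{fact}[Gehret]\label{gehret}
\cite[Theorem 12.1 and the proof of Lemma 12.5]{Gehret}
Up to isomorphism over $K$, there is exactly one Liouville closure of $K$ if $K$ is grounded or $\upl$-free, and there are exactly two otherwise. If $K$ is $\upl$-free, then its Liouville closure $M$ is $\upl$-free and $\Psi$ is cofinal in $\Psi_M$.
\end{fact}

\subsection{Extensions of $r$-closed fields}
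\emph{In this subsection $N\subseteq M$ are $H$-fields with the same constant field, and $N$ is Liouville closed.} An element of $M$ that is algebraic over $N$, or is an integral or exponential integral of an element of $N$, lies in $N$. Hence:
\begin{equation}\label{absorb}
\text{every Liouville extension inside $M$ of an $H$-subfield of $N$ is contained in $N$.}
\end{equation}
Since $M$ and $N$ have the same residue field, an element $z\in M\setminus N$ with $v(z-N)\subseteq\Gamma_N$ is a pseudolimit of a divergent pc-sequence in $N$. The next lemma treats the opposite situation. Its argument is that of~\cite[\S16.1]{ADH}; we include it to make clear that $\upo$-freeness plays no role.

\begin{lemma}\label{ladder}
Suppose $\Psi_N$ is cofinal in $\Psi_M$. Let $y\in M\setminus N$ be such that $v(z-N)\not\subseteq\Gamma_N$ for all $z\in N\langle y\rangle\setminus N$. Then $y$ is d-transcendental over $N$. If $y^*$ in an extension $M^*$ of $N$ realizes the same cut as $y$ in the ordered set $N$, then there is an embedding $N\langle y\rangle\to M^*$ over $N$ with $y\mapsto y^*$.
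\end{lemma}
\begin{proof}
Put $z_0:=y$. Given $z_n\notin N$, choose $b_n\in N$ with $v(z_n-b_n)\notin\Gamma_N$, and put $z_{n+1}:=(z_n-b_n)^\dagger$. Then $z_{n+1}\notin N$. Choose $a_n\in N^\times$ with $a_n^\dagger=b_{n+1}$ and $t_n:=(z_n-b_n)/a_n>0$. Thus
\begin{equation}\label{tn}
y=b_0+a_0t_0,\qquad t_n^\dagger=a_{n+1}t_{n+1}.
\end{equation}
Neither $\mu_n:=vt_n$ nor $\psi(\mu_n)=va_{n+1}+\mu_{n+1}$ lies in $\Gamma_N$. So $\psi(\alpha+k\mu_n)\leq\psi(\mu_n)$ for $\alpha\in\Gamma_N$ and $k\in\Z^{\neq}$. Take $\gamma\in\Psi_N$ with $\gamma>\psi(\mu_n)$. By~\eqref{psi},
\[
\psi(\mu_n)\ <\ \psi\big(\gamma-va_{n+1}-\mu_{n+1}\big)\ \leq\ \psi(\mu_{n+1}).
\]
Hence a finite sum $\alpha+\sum_{i\geq n}k_i\mu_i$, with $\alpha\in\Gamma_N$, $k_i\in\Z$, and $k_n\neq0$, has the sign of $\alpha+k_n\mu_n$. The latter is nonzero because $\Gamma_N$ is divisible. So the $\mu_n$ are linearly independent over $\Gamma_N$, and the $t_n$ are algebraically independent over $N$. In particular $y$ is d-transcendental. Moreover, the cuts of the $\mu_n$ in $\Gamma_N$ determine the valuation and ordering of $N\langle y\rangle=N(t_0,t_1,\ldots)$.

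Define $t_n^*$ from $y^*$ by~\eqref{tn}. We show by induction that $t_n^*$ and $t_n$ realize the same cut in $N$. This is clear for $n=0$. Assume it for $n$, and let $a\in N^>$. If $t_n\succ a$, then by cofinality $t_n\succ\tilde a\succ a$ for some $\tilde a\in N^>$. So $t_n^*>\tilde a$, and $t_n^*\succ a$. Likewise $t_n\prec a$ implies $t_n^*\prec a$. In an $H$-field, $f\succ g\neq0$ implies $f^\dagger>g^\dagger$, and every element of $N$ has the form $a^\dagger$. This gives the assertion for $n+1$.

The induction also shows that $vt_n^*$ lies outside $\Gamma_N$ and realizes the same cut there as $\mu_n$. So the first paragraph applies to the $t_n^*$ as well, and $t_n\mapsto t_n^*$ defines the embedding.
\end{proof}

\noindent
For $r=\infty$ and $\upo$-free $N$, the following is~\cite[16.0.3]{ADH}.

\begin{prop}\label{closedness}
Suppose $N$ is $r$-closed and $M$ is $\upl$-preserving over $N$. Then $N$ contains every zero in $M$ of every $P\in N\{Y\}^{\neq}$ of order at most $r$.
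\end{prop}
\begin{proof}
Suppose $y\in M\setminus N$ is a zero of such a $P$, of order $n$. Then $N\langle y\rangle$ has transcendence degree at most $n$ over $N$. So each $z\in N\langle y\rangle\setminus N$ satisfies a nontrivial equation over $N$ of order at most $n$. By Lemma~\ref{nocut}, $v(z-N)\not\subseteq\Gamma_N$. Now Lemma~\ref{ladder} makes $y$ d-transcendental, a contradiction.
\end{proof}

\subsection{Constructing the closures}

\begin{prop}\label{freeclosure}
Suppose $K$ is $\upl$-free. Then $K$ has an $r$-closure $K^{[r]}$ that embeds over $K$ into every $r$-closed extension of $K$, and is therefore its only $r$-closure up to isomorphism over $K$. It is $\upl$-preserving and d-algebraic over $K$, and its constant field is a real closure of $C$.
\end{prop}
\begin{proof}
Put $K_0:=K$. Let $K_{2n+1}$ be the Liouville closure of $K_{2n}$, and let $K_{2n+2}$ be the $r$-newtonization of $K_{2n+1}$, ordered as in ADH~\ref{Hfacts}. By Fact~\ref{gehret} and Theorem~\ref{newtonization}, each $K_n$ is $\upl$-free with $\Psi$ cofinal in $\Psi_{K_n}$, so the construction can continue. The union $K^{[r]}$ is $\upl$-preserving, d-algebraic, and Liouville closed, and it has the stated constant field. It is $r$-newtonian because Newton degrees do not change along the chain.

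Let $M$ be $r$-closed. An embedding $K_{2n}\to M$ extends to $K_{2n+1}$ by ADH~\ref{Hfacts} and Fact~\ref{gehret}. It extends further to $K_{2n+2}$ by Theorem~\ref{newtonization}; the ordering is respected because this step is immediate. This proves the embedding property.

Finally, let $N$ be an $r$-closed $H$-subfield of $K^{[r]}$ containing $K$. Its constant field is real closed, hence equal to that of $K^{[r]}$. By Lemma~\ref{preserving}, $K^{[r]}$ is $\upl$-preserving over $N$. If $K_{2n}\subseteq N$, then $K_{2n+1}\subseteq N$ by~\eqref{absorb}. Then $K_{2n+2}\subseteq N$ by Proposition~\ref{closedness}, applied along the chain in Theorem~\ref{newtonization}. Thus $N=K^{[r]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F$ be a Liouville closure of $K$. Then $F$ is $\upl$-free, so $F^{[r]}$ is defined. An $r$-closed $H$-subfield of $F^{[r]}$ containing $K$ has constant field $C_F$. It therefore contains $F$ by~\eqref{absorb}, and so equals $F^{[r]}$. Thus $F^{[r]}$ is an $r$-closure of $K$.

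Every $r$-closed extension of $K$ contains some Liouville closure $F$ of $K$, and hence a copy of $F^{[r]}$. So all $r$-closures of $K$ arise in this way. By~\eqref{absorb}, $F$ is the largest Liouville extension of $K$ inside $F^{[r]}$. Consequently $F\mapsto F^{[r]}$ is a bijection from the isomorphism classes over $K$ of Liouville closures to those of $r$-closures. Fact~\ref{gehret} gives the count, and Proposition~\ref{freeclosure} gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{optimal}]
If $M$ embeds into $K^{[\infty]}$ over $K$, then it is $\upl$-preserving. Conversely, suppose $M$ is $\upl$-preserving. Then $M$ is $\upl$-free, and $M^{[\infty]}$ contains a copy $N$ of $K^{[\infty]}$ over $K$. The field $M^{[\infty]}$ is d-algebraic over $N$ and has the same constants as $N$. By Lemma~\ref{preserving} it is $\upl$-preserving over $N$. Proposition~\ref{closedness} gives $M\subseteq M^{[\infty]}=N$.
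\end{proof}

\section{Newtonian Liouville closed $H$-fields that are not $\upo$-free}\label{sec:models}

\begin{cor}\label{independent}
If $K$ is a $\upl$-free $H$-field, then $K^{[\infty]}$ is $\upo$-free iff $K$ is. In particular, there are newtonian Liouville closed $H$-fields that are not $\upo$-free.
\end{cor}
\begin{proof}
One direction is ADH~\ref{uplfacts}(4). The other holds because $(\ell_\sigma)$ remains a logarithmic sequence in $K^{[\infty]}$. The $H$-field $\R\langle\upo\rangle$ of~\cite[13.9.1]{ADH} is $\upl$-free and not $\upo$-free.
\end{proof}

\noindent
Let $\mathcal L=\{0,1,+,-,\cdot,\der,\leq,\preccurlyeq\}$. Let $T_{\upo}$ be the theory, in $\mathcal L$ with an additional constant symbol $\upo$, of newtonian Liouville closed $H$-fields satisfying
\begin{equation}\label{axiom}
\upo-\omega(-f^{\dagger\dagger})\ \prec\ (f^\dagger)^2\qquad\text{for all }f\succ1.
\end{equation}
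By ADH~\ref{uplfacts}(3), the $\mathcal L$-reducts of its models are exactly the newtonian Liouville closed $H$-fields that are not $\upo$-free.

\begin{thm}\label{QE}
The theory $T_{\upo}$ has quantifier elimination. It has exactly two completions, according to whether or not the derivation is small.
\end{thm}

\noindent
\emph{For the rest of this section $(K,\upo)$ is a model of $T_{\upo}$.} For $\phi\neq0$ let $\omega^\phi$ be the map $\omega$ computed in $K^\phi$. Direct calculation gives
\begin{equation}\label{schwarz}
\omega(z)-\omega(-\phi^\dagger)\ =\ \phi^2\,\omega^\phi\big((z+\phi^\dagger)/\phi\big).
\end{equation}
Taking $z=-f^{\dagger\dagger}$ shows that for $\phi>0$, the field $K^\phi$ with the element $\big(\upo-\omega(-\phi^\dagger)\big)/\phi^2$ is again a model of $T_{\upo}$.

\begin{lemma}\label{automatic}
Every real closed $H$-subfield $F$ of $K$ containing $\upo$ is $\upl$-free.
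\end{lemma}
\begin{proof}
Let $h\in K^\times$ with $h\not\asymp1$, and put $z:=-(h')^\dagger=-h^{\dagger\dagger}-h^\dagger$. By~\eqref{schwarz} with $\phi=h^\dagger$, we have $\omega(z)=\omega(-h^{\dagger\dagger})-(h^\dagger)^2$. Applying~\eqref{axiom} to $h$ or $1/h$ gives $\upo-\omega(z)\sim(h^\dagger)^2$. So if $z\in F$, then $v(h^\dagger)\in\Gamma_F$.

Each $\phi\in F^\times$ equals $h'$ for some such $h$, and then $z\in F$. Hence $vh=v\phi-v(h^\dagger)\in\Gamma_F$. Thus $F$ has asymptotic integration.

Each $z\in F$ equals $-(h')^\dagger$ for some such $h$. Then $v(h^\dagger)\in\Gamma_F$ lies below $(\Gamma_F^>)'$, so there is $f\in F^{\succ1}$ with $f^\dagger\prec h^\dagger$. By~\eqref{psi},
\[
z+f^{\dagger\dagger}\ =\ (f^\dagger/h^\dagger)^\dagger-h^\dagger\ \sim\ -h^\dagger\ \succ\ f^\dagger.
\]
Now use ADH~\ref{uplfacts}(1).
\end{proof}

\begin{lemma}\label{prime}
Let $C_0$ be a subfield of $C$ and $k\in\{0,2\}$. Let $x_0,x_1,\ldots\in K$ satisfy $x_0\succ1$, $x_0'=x_0^k$, and $x_{n+1}'=x_n^\dagger$. Then $C_0(x_0,x_1,\ldots)\langle\upo\rangle$ has value group $\bigoplus_n\Z vx_n$. Its isomorphism type as an $\mathcal L$-structure over $C_0$, with $\upo$ and the $x_n$ named, depends only on $k$ and the ordered field $C_0$.
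\end{lemma}
\begin{proof}
The $x_n$ are positive, $x_n\succ1$, and $vx_{n+1}=o(vx_n)$. This determines the $H$-field $C_0(x_0,x_1,\ldots)$. It is ungrounded and is the union of the grounded fields $C_0(x_0,\ldots,x_n)$, so it is $\upo$-free. By~\eqref{axiom}, $\upo$ is a pseudolimit of its sequence $(\upo_\sigma)$. Apply Lemma~\ref{transc}, ADH~\ref{immediate}(1), and ADH~\ref{Hfacts}.
\end{proof}

\noindent
The proof below follows the outline of the model completeness proof in~\cite[\S16.2]{ADH}. What changes is the closure operation and Case~2.

\begin{proof}[Proof of Theorem~\ref{QE}]
Let $M$ be a $|K|^+$-saturated model of $T_{\upo}$. For quantifier elimination it suffices to show that an embedding of a substructure of $K$ into $M$ extends to $K$. Extend it maximally, with domain $F$, and identify $F$ with its image. The embedding extends to the fraction field, to the $H$-field hull~\cite[10.5.13]{ADH}, and to the real closure. So $F$ is a real closed $H$-field. It is $\upl$-free by Lemma~\ref{automatic}, and hence $\infty$-closed by Proposition~\ref{freeclosure} and maximality. Suppose $F\neq K$. In each of three cases we extend the embedding, a contradiction.

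\medskip\noindent
\emph{Case 1: $C_F\neq C$.} By saturation, the real closed field $C$ embeds into $C_M$ over $C_F$. The $H$-field $F(C)$ is determined by $F$ and the ordered field extension $C$ of $C_F$~\cite[10.5.15, 10.5.16]{ADH}. So the embedding extends to $F(C)$.

\medskip\noindent
\emph{Case 2: $C_F=C$, and $\Psi_F$ is not cofinal in $\Psi$.} Take $x_0>0$ in $K$ with $1\prec x_0\prec f$ for all $f\in F^{\succ1}$, and choose $x_{n+1}\in K$ with $x_{n+1}'=x_n^\dagger$. By saturation there are such elements in $M$ as well. We describe $F\langle x_0,x_1,\ldots\rangle$ in a way that applies equally in $K$ and in $M$. Put
\[
\upg:=x_0'>0,\qquad\upl:=-\upg^\dagger,\qquad\delta:=\upg^{-1}\der,\qquad\upo^*:=\big(\upo-\omega(\upl)\big)/\upg^2.
\]
We have $\upl=-x_0^{\dagger\dagger}-x_0^\dagger$ and $v(x_0^\dagger)>\Psi_F$. By the proof of Lemma~\ref{preserving}, $\upl$ is a pseudolimit of the sequence $(\upl_\sigma)$ of $F$, which is of transcendental type. So the ordered valued field $F(\upl)$ is immediate over $F$ and is determined over $F$. Next, $\Psi_F<v\upg<(\Gamma_F^>)'$. This determines the ordered valued field $F_1:=F(\upl,\upg)$. Its residue field is $C$, and $\Gamma_F^>$ is coinitial in $\Gamma_{F_1}^>$ as in Lemma~\ref{gap}(1).

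Let $F_2$ be the field generated over $C$ by all $x_n$ and all $\delta^n\upo^*$. By Lemma~\ref{prime}, applied to $(K^{\upg},\upo^*)$, its ordering, valuation, and derivation $\delta$ are determined. Moreover $|\beta|<\Gamma_{F_1}^>$ for all $\beta\in\Gamma_{F_2}$.

Since $F_1$ has residue field $C$, each finite-dimensional $C$-subspace of $F_1$ has a basis with distinct valuations. So a nonzero element of $F_1\otimes_CF_2$ can be written as $\sum_if_i\otimes g_i$ with $f_1\succ f_2\succ\cdots$ and all $f_i,g_i\neq0$. Then $\sum_if_ig_i\sim f_1g_1$. Thus $F_1$ and $F_2$ are linearly disjoint over $C$, and the ordering and valuation of their compositum are determined. The compositum is closed under $\der$, and $\der$ is determined on it, because
\[
2\upl'=\upg^2\upo^*-\upo-\upl^2,\qquad\upg'=-\upl\upg,\qquad g'=\upg\,\delta g\quad(g\in F_2).
\]
So the embedding extends to $F_1F_2$.

\medskip\noindent
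\emph{Case 3: $C_F=C$, and $\Psi_F$ is cofinal in $\Psi$.} Then $K$ is $\upl$-preserving over $F$. Suppose some $y\in K$ is a pseudolimit of a divergent pc-sequence in $F$. This sequence has no minimal d-polynomial by Lemma~\ref{nocut}, and it has a pseudolimit in $M$ by saturation. By ADH~\ref{immediate}(1) and ADH~\ref{Hfacts}, the embedding extends to $F\langle y\rangle$. If there is no such $y$, then Lemma~\ref{ladder} and saturation extend the embedding to $F\langle y\rangle$ for any $y\in K\setminus F$.

\medskip\noindent
This proves quantifier elimination. For the completions, take $x\in K$ with $x'=1$ and $x\not\asymp1$. If the derivation is small, then $x\succ1$, and we put $x_0:=x$. Otherwise $x\prec1$, and $x_0:=-1/x$ satisfies $x_0'=x_0^2$. By Lemma~\ref{prime} with $C_0=\Q$, two models of the same kind have isomorphic substructures, so they are elementarily equivalent. Both kinds occur, by Corollary~\ref{independent} and passage to a suitable $K^\phi$.
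\end{proof}

\begin{cor}
The $\mathcal L$-theory of newtonian Liouville closed $H$-fields has exactly four completions. They are obtained by specifying whether the field is $\upo$-free and whether its derivation is small. This theory and its four completions are decidable.
\end{cor}
\begin{proof}
The $\upo$-free models fall into exactly two elementary classes, distinguished by smallness of the derivation~\cite[\S16.6]{ADH}. Theorem~\ref{QE} handles the other models. Each completion is recursively axiomatized, hence decidable, and the theory itself is the intersection of the four.
\end{proof}

\end{document}
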